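# The primitive 2-normal theorem without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguirre and Neumann determined the extensions of finite fields that contain a primitive 2-normal element. Their proof relies on machine tests of more than 100,000 prime powers. We give a short proof that needs no machine computation.

## 1. Introduction

Let $F=\mathbb F_q$ have characteristic $p$, and let $E=\mathbb F_{q^n}$. An element $\alpha\in E$ is *primitive* if it generates $E^*$. It is *$k$-normal* if $\gcd(x^n-1,\sum_{i<n}\alpha^{q^i}x^{n-1-i})$ has degree $k$. Equivalently, its conjugates span an $F$-space of dimension $n-k$ [5, Theorem 3.2].

**Theorem** (Aguirre–Neumann [1]). *$E$ contains a primitive 2-normal element if and only if either $n\ge5$ and $\gcd(q^3-q,n)>1$, or $n=4$ and $q\equiv1\pmod 4$.*

**Previous work.** The case $k=0$ is the theorem of Lenstra and Schoof [6], proved without a computer by Cohen and Huczynska [4]. The case $k=1$ was settled in [5, 8], and Reis [7] gave a sufficient condition for general $k$. For $k=2$, the only proof I know is the one in [1]; the recent paper [2] quotes the result from there. That proof uses five SageMath programs, tests over 100,000 prime powers, and ends with 49 explicit polynomials checked by machine.

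**What is new.** We prove the full theorem without a computer and without using any result of [1]. The simplification comes from four changes.

1. Adding a condition at most doubles the cost of the sieve. One numerical evaluation therefore settles an infinite range of pairs $(q,n)$.
2. For $n=5$, passing to the dual subspace saves a factor of order $q$ in the character sums, instead of $\sqrt q$. For $n=6$, only the primes dividing $q^4+q^2+1$ need to be sieved.
3. For $n=4$, the conditions at the primes dividing $q+1$ are counted exactly.
4. The smallest fields are handled by elementary arguments instead of searches.

A finite check remains. It consists of about a hundred small factorizations and inequalities, all recorded below. Beyond basic finite field theory, including the normal basis theorem and the absolute value of Gauss sums, we use only Weil's bound (2).

## 2. Preliminaries

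Make $E$ an $F[x]$-module by $x\cdot\alpha=\alpha^q$. By the normal basis theorem, $E\cong F[x]/(x^n-1)$. An element is 2-normal exactly when its annihilator has degree $n-2$. Such elements exist exactly when $x^n-1$ has a quadratic divisor.

A quadratic divisor has either a double root, forcing $p\mid n$, or a root $\ne1$ in $\mathbb F_{q^2}$, forcing $\gcd(n,q^2-1)>1$. Conversely, $p\mid n$ gives the divisor $(x-1)^2$. An $n$-th root of unity $\zeta\ne1$ in $\mathbb F_{q^2}$ gives $(x-1)(x-\zeta)$ if $\zeta\in F$, and $(x-\zeta)(x-\zeta^q)$ otherwise. So a quadratic divisor exists if and only if $\gcd(q^3-q,n)>1$.

**Necessity.** A nonzero 2-normal $\alpha$ requires $n\ge3$. If $n=3$, then $\alpha^{q-1}\in F$, so $\alpha$ is not primitive. If $n=4$ and $q\not\equiv1\pmod4$, the only monic quadratic divisors of $x^4-1$ are $x^2\pm1$. Then $\alpha^{2(q^2-1)}=1$, and again $\alpha$ is not primitive (as observed in [1, 7]).

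From now on $(q,n)$ satisfies the conditions of the theorem. Write $x^n-1=fg$ with $f$ monic and quadratic. Except in §6, take $f=x^2-1$ if $n$ is even, and $f=x^2+x+1$ if $n$ is an odd multiple of 3. Put
$$V=fE=\ker g\cong F[x]/(g).$$
Call a generator of this module a *cyclic vector*. Cyclic vectors are 2-normal. They are the elements of $V$ lying in no $PV$, where $P$ runs over the $s$ distinct monic irreducible factors of $g$. Write $|P|=q^{\deg P}$.

Following [6], put
$$e=\gcd(n,q-1),\qquad Q=\frac{q^n-1}{e(q-1)}.$$
Call $\alpha\in E^*$ *free* if it is not an $\ell$-th power for any prime $\ell\mid Q$.

**Lemma 1.** *If there is a free 2-normal element, then there is a primitive one.*

*Proof.* Let $C\le E^*$ be the subgroup of order $e(q-1)$. A free $\alpha$ generates $E^*/C$. A generator of a quotient of a finite cyclic group lifts to a generator, so $\gamma\alpha$ is primitive for some $\gamma\in C$. Now $c=\gamma^{q-1}$ lies in $F^*$, and $(\gamma\alpha)^{q^i}=c^i\gamma\alpha^{q^i}$. Hence the conjugates of $\alpha$ and of $\gamma\alpha$ span spaces of equal dimension. ∎

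**Character sums.** Let $\psi$ be the canonical additive character of $E$. The annihilator $V^\perp$ of $V$ under the pairing $\psi(\alpha y)$ is a two-dimensional $F$-space. Let $\chi$ be a nontrivial character of $E^*$, with $\chi(0)=0$ and Gauss sum $G(\chi)$. The indicator of $V$ is $q^{-2}\sum_{y\in V^\perp}\psi(\alpha y)$, so for $b\in E$,
$$\sum_{\alpha\in V}\chi(\alpha)\psi(b\alpha)=\frac{G(\chi)}{q^2}\sum_{y\in V^\perp}\bar\chi(b+y),\qquad |G(\chi)|=q^{n/2}.\tag1$$

The *points* of an $F$-subspace of $E$ are the classes of its nonzero elements in $E^*/F^*$. Characters of order dividing $Q$ are trivial on $F^*$, so they are functions on points.

Weil's bound (see [9, §2]) says that if $E=F(\gamma)$ and $\chi\ne1$ is trivial on $F^*$, then
$$\Big|1+\sum_{t\in F}\chi(\gamma+t)\Big|\le(n-2)\sqrt q.\tag2$$
This bounds the sum of $\chi$ over the $q+1$ points of $b(F+F\gamma)$, for any $b\ne0$.

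Finally, for a prime $\ell\mid q^n-1$, let $u_\ell$ be the average of the characters of order $\ell$. On $E^*$, the indicator of the $\ell$-th powers is
$$a_\ell=\frac1\ell+\Big(1-\frac1\ell\Big)u_\ell.\tag3$$

## 3. The sieve

Consider a list of numbers $m_1,\dots,m_k>1$, called *moduli*. Split it into a *core* of $c$ entries and a *rest* of $j$ entries, in such a way that $\delta=1-\sum_{\rm rest}1/m_i$ is positive. Put
$$T=2^c\Big(2+\frac{j-1}{\delta}\Big).$$
The *cost* of the list is the least such $T$. An empty rest shows that the cost is at most $2^k$. The next lemma is a form of the sieve of [4].

**Lemma 2.** *Let $\Omega$ be a nonempty finite set, and let $a_i=\frac1{m_i}+(1-\frac1{m_i})u_i$ be functions $\Omega\to[0,1]$. Suppose that every nonempty product of distinct $u_i$ has mean at most $1/X$ in absolute value. If $X>\mathrm{cost}-1$, then at some element of $\Omega$ all $a_i$ are less than $1$.*

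*Proof.* Take a splitting that attains the cost. The function $\prod_{\rm core}(1-a_i)\cdot(1-\sum_{\rm rest}a_i)$ is $\le0$ wherever some $a_i=1$. It is a positive multiple of
$$\prod_{\rm core}(1-u_i)\cdot\Big(\delta-\sum_{\rm rest}\big(1-\tfrac1{m_i}\big)u_i\Big).$$
This polynomial in the $u_i$ has constant term $\delta$, and the absolute values of all its coefficients sum to $2^c(2\delta+j-1)=\delta T$. Its mean is therefore at least $\delta-\delta(T-1)/X>0$. ∎

**Lemma 3.** *Let $1<\mu_1\le\mu_2\le\cdots$, with $\mu_i\ge2^t$ for $i>h$, and put $\Pi=\mu_1\cdots\mu_h$. If $m_i\ge\mu_i$ for $1\le i\le k$, then for any further list $\mathcal L$, possibly empty,*
$$\mathrm{cost}(m_1,\dots,m_k,\mathcal L)\le\mathrm{cost}(\mu_1,\dots,\mu_h,\mathcal L)\cdot\max\Big\{1,\Big(\frac{m_1\cdots m_k}{\Pi}\Big)^{1/t}\Big\}.$$

*Proof.* Deleting or increasing an entry does not increase the cost. This settles the case $k\le h$. Appending an entry at most doubles the cost, since the entry can be put in the core. If $k>h$, we thus lose a factor of at most $2^{k-h}$, while $m_1\cdots m_k\ge2^{t(k-h)}\Pi$. ∎

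We take $t=4$ except in §8. In the tables, $m^{[b]}$ means $b$ copies of $m$, dots run over primes, and $T$ is rounded up.

## 4. Degree $n\ge7$

Take $\Omega=V$. For each prime $\ell\mid Q$, use the function (3), with modulus $\ell$. For each $P\mid g$, use the indicator of $PV$, with modulus $|P|$. The corresponding $u_P$ is the average of the nontrivial characters of $V/PV$.

A nonempty product of distinct $u_P$ has mean zero, by the Chinese remainder theorem. A product involving some $u_\ell$ is an average of functions $\chi(\alpha)\psi(b\alpha)$ with $\chi\ne1$. By (1), Lemma 2 applies with
$$X=q^{n/2-2}.$$
So there is a free cyclic vector whenever $X>\mathrm{cost}-1$.

### Large $q$

There are at most $n-2$ moduli $|P|$, each at least $q$. If $n=7$, all primes dividing $Q$ are $\equiv1\pmod{14}$. Consider these three lists.

| range | $(q_0,n_0)$ | core | rest | $T$ | $X(q_0,n_0)$ |
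|---|---|---|---|---|---|
| $n=7,\ q\ge13$ | $(13,7)$ | none | $29,43,71,113,\ 13^{[5]}$ | 17 | $>46$ |
| $n=8,\ q\ge23$ | $(23,8)$ | $2,3,5$ | $7,\dots,29,\ 23^{[6]}$ | 418 | 529 |
| $n\ge9,\ q\ge16$ | $(16,9)$ | $2,3,5,7$ | $11,\dots,29,\ 16^{[7]}$ | 968 | 1024 |

In each row take $\mathcal L=q_0^{[n_0-2]}$. The other entries have product $\Pi>\frac{13}{12}q_0^{n_0-1}$, while $Q<\frac{13}{12}q^{n-1}$. By Lemma 3, with a factor 2 for each additional $P$,
$$\mathrm{cost}\le 2^{n-n_0}\,T\,\big(q^{n-1}/q_0^{n_0-1}\big)^{1/4}.$$
The ratio of $X$ to this bound is a constant multiple of $q^{(n-7)/4}2^{-n}$. It is nondecreasing in $q$, and also in $n$ when $q\ge16$. It exceeds 1 at $(q_0,n_0)$, so all three ranges are settled.

### Small $q$

For fixed $q\le13$, arrange the primes other than $p$ and the numbers $|P|$, for all monic irreducible $P\ne x$, in one nondecreasing sequence $(\mu_i)$. Our moduli form a sublist, with product at most $Qq^{n-2}<X^4q^6/(q-1)$.

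Each row below is an initial segment of this sequence. With $\Pi$ its product, put $Y=(\Pi(q-1)/q^6)^{1/4}$. In every row $Y\ge T$, so Lemma 3 gives
$$\mathrm{cost}\le T\max(1,X/Y)\le\max(T,X).$$
Thus $X\ge T$ suffices.

| $q$ | core | rest | $T$ | $Y\ge$ | settles $n\ge$ |
|---|---|---|---|---|---|
| 2 | $2,3,4,5,7$ | $8^{[2]},11,13,16^{[3]},17,19,23$ | 1266 | 1380 | 25 |
| 3 | $2,3^{[2]},5,7$ | $9^{[3]},11,\dots,23,27^{[3]}$ | 1439 | 2260 | 18 |
| 4 | $3,4^{[3]},5,7$ | $11,13,16^{[6]},17,19,23$ | 2246 | 3060 | 16 |
| 5 | $2,3,5^{[4]},7$ | $11,\dots,23,25^{[5]}$ | 2670 | 2880 | 14 |
| 7 | $2,3,5,7^{[6]}$ | $11,\dots,43$ | 9624 | 10200 | 14 |
| 8 | $3,5,7,8^{[7]}$ | $11,\dots,43$ | 19248 | 24600 | 14 |
| 9 | $2,5,7,9^{[8]}$ | $11,\dots,43$ | 38496 | 41000 | 14 |
| 11 | $2,3,5,7,11^{[5]}$ | $11^{[5]},13,\dots,43$ | 39700 | 114000 | 13 |
| 13 | $2,\dots,11,13^{[5]}$ | $13^{[7]},17,\dots,43$ | 88900 | 491000 | 13 |

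### The remaining pairs

This leaves 55 pairs. For 33 of them the number $k$ of moduli satisfies $2^k\le X$. They are listed below in the form **$n$**: primes dividing $Q$ ($s$).

| $q$ | pairs with $2^k\le X$ |
|---|---|
| 2 | **14**: 3, 43, 127 (2); **16**: 3, 5, 17, 257 (1); **18**: 3, 7, 19, 73 (2); **20**: 3, 5, 11, 31, 41 (2); **21**: 7, 127, 337 (5); **22**: 3, 23, 89, 683 (1); **24**: 3, 5, 7, 13, 17, 241 (2) |
| 3 | **9**: 13, 757 (1); **14**: 2, 547, 1093 (2); **15**: 11, 13, 4561 (2) |
| 4 | **8**: 5, 17, 257 (1); **10**: 5, 11, 31, 41 (2); **12**: 5, 7, 13, 17, 241 (3); **14**: 5, 29, 43, 113, 127 (2) |
| 5 | **9**: 19, 31, 829 (2); **10**: 3, 11, 71, 521 (2) |
| 7 | **7**: 29, 4733 (1); **9**: 3, 19, 37, 1063 (3); **10**: 2, 11, 191, 2801 (2) |
| 8 | **8**: 3, 5, 13, 17, 241 (1); **9**: 73, 262657 (4); **10**: 3, 11, 31, 151, 331 (1); **12**: 3, 5, 13, 19, 37, 73, 109 (2) |
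| 9 | **9**: 7, 13, 19, 37, 757 (1); **10**: 5, 11, 61, 1181 (4); **12**: 5, 7, 13, 41, 73, 6481 (4) |
| 11 | **9**: 7, 19, 1772893 (2); **11**: 15797, 1806113 (1); **12**: 2, 3, 7, 13, 19, 37, 61, 1117 (5) |
| 13 | **9**: 3, 61, 1609669 (3); **10**: 7, 11, 2411, 30941 (2) |
| 16 | **8**: 17, 257, 65537 (1) |
| 19 | **8**: 2, 5, 17, 181, 3833 (3) |

For 16 more, a splitting of the moduli gives $X>T-1$.

| $(q,n)$ | core | rest | $T$ | $\lfloor X\rfloor$ |
|---|---|---|---|---|
| (2,10) | none | $3,11,16,31$ | 8.3 | 8 |
| (2,15) | 2 | $7,16^{[3]},31,151$ | 20 | 45 |
| (3,10) | none | $2,11,61,81^{[2]}$ | 13 | 27 |
| (3,16) | 2 | $5,9^{[3]},17,41,81^{[2]},193$ | 50 | 729 |
| (4,9) | 3 | $4,7,19,64^{[2]},73$ | 24 | 32 |
| (4,15) | 4 | $7,11,16^{[6]},31,151,331$ | 62 | 2048 |
| (5,12) | 3 | $5^{[2]},7,13,25^{[4]},31,601$ | 101 | 625 |
| (7,8) | 2 | $5,49^{[3]},1201$ | 15 | 49 |
| (7,12) | 2, 5 | $7^{[4]},13,19,43,49^{[3]},181$ | 200 | 2401 |
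| (8,7) | none | $8^{[5]},127,337$ | 19 | 22 |
| (9,8) | 5 | $9^{[6]},17,41,193$ | 70 | 81 |
| (11,8) | 2 | $3,61,121^{[3]},7321$ | 20 | 121 |
| (11,10) | 2, 3 | $11^{[8]},3221,13421$ | 141 | 1331 |
| (13,8) | 2 | $5,7,13^{[2]},17,169^{[2]},14281$ | 37 | 169 |
| (13,12) | 5, 7 | $13^{[10]},17,61,157,28393$ | 357 | 28561 |
| (17,8) | 3 | $5,17^{[6]},29,41761$ | 43 | 289 |

For $(2,9)$ we have $Q=7\cdot73$ and $g=(x+1)(x^6+x^3+1)$, so there are 63 cyclic vectors. By (1) and (3), at most $(128+6\cdot2^{9/2})/7<38$ of them are 7th powers. There are only seven 73rd powers in $E^*$, so some cyclic vector is free.

The last five pairs, $(2,8),(3,8),(5,8),(2,12),(3,12)$, are treated in §6.

## 5. Degree 6, with $q\ge8$

Let $K=\mathbb F_{q^2}$. Here $V=\ker\mathrm{Tr}_{E/K}$ and $V^\perp=K$. We first find $\alpha\in V$ that generates $E^*/K^*$, a group of order $R=q^4+q^2+1$. This step is the trace-zero problem of [3].

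Let $\Omega$ be the set of $q^2+1$ classes of $V\setminus\{0\}$ modulo $K^*$. By (1), a nontrivial character of $E^*/K^*$ has sum of absolute value $q$ over $\Omega$. So Lemma 2 applies to the primes dividing $R$, with $X=q+1/q$.

These primes are 3 or $\equiv1\pmod6$. The list $3,7,13,19,31$ with empty core has $T<13.1$. Since $R<2q^4$, Lemma 3 gives $\mathrm{cost}<13.1\max(1,q/16)$, which suffices for $q\ge13$. For $q=8,9,11$, the number $R$ is $3\cdot19\cdot73$, $7\cdot13\cdot73$, $3\cdot7\cdot19\cdot37$, with cost at most $8,8,9$ respectively. So $\alpha$ exists.

Among the $q+1$ points of $K\alpha$, exactly $\varphi((q+1)R)/\varphi(R)\ge\varphi(q+1)$ generate $E^*/F^*$, and these are free.

Each $PV$ is stable under Frobenius and has dimension at most 3. It cannot contain $K\alpha$, because $\alpha^{q-1}\notin K$ and so $K\alpha+K\alpha^q$ has dimension 4. Hence each $PV$ contains at most one point of $K\alpha$.

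It therefore suffices that $\varphi(q+1)>s$. We have $s\le4<\varphi(q+1)$ unless $q=9$ or $11$. In those two cases $s=2$ and $\varphi(q+1)=4$.

## 6. Ten small fields

Here $n=2d$, $M=q^d$ and $L=\mathbb F_M$. Take $f=x^2+x+1$ for $n=6,12$, and $f=x^2-1$ for $n=8$. Put $h=(x^d-1)/f$, so that $g=h\cdot(x^d+1)$.

Let $\Omega\subset V\cong F[x]/(g)$ be the residue class of 1 modulo $h$. It is a nonzero coset of $hV=\ker\mathrm{Tr}_{E/L}$, so
$$\Omega=\{\alpha:\alpha+\alpha^M=a\}$$
for some $a\in L^*$. We make three counts.

**(i)** Exactly $\varphi(M+1)$ elements of $\Omega$ generate $E^*/L^*$. Indeed, $\Omega$ meets each class exactly once, except that it misses the trace-zero class, which has order at most 2.

**(ii)** By the Chinese remainder theorem, the number of elements of $\Omega$ that are not cyclic vectors is
$$b=M\Big(1-\prod_{P\mid g,\ P\nmid h}\big(1-|P|^{-1}\big)\Big).$$

**(iii)** Suppose that an element $\alpha$ from (i) is not free. Then its norm $\nu\in L^*$ is an $\ell$-th power for some odd prime $\ell\mid\gcd(Q,M-1)$. If $M$ is odd, $\nu$ is also a nonsquare, because $\alpha$ is. Each $\nu$ arises from at most two $\alpha$, the roots of $z^2-az+\nu$. So the number of such $\alpha$ is at most
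$$v=\gcd(2,M)\,(M-1)\Big(1-\prod_\ell\big(1-\tfrac1\ell\big)\Big).$$

For $(2,12)$ we improve (iii). The 27 possible values of $\nu$ form nine cosets of $\mathbb F_4^*$, and each coset has sum zero. Since $z^2+az+\nu$ is irreducible over $L$, the norm $\nu$ lies outside the additive subgroup $\{z^2+az:z\in L\}$ of index 2. At most two elements of each coset do so. Thus we may take $v=36$.

A free cyclic vector exists whenever $\varphi(M+1)>b+v$. This holds in all ten cases:

| $(q,n)$ | (2,6) | (3,6) | (4,6) | (5,6) | (7,6) | (2,8) | (3,8) | (5,8) | (2,12) | (3,12) |
|---|---|---|---|---|---|---|---|---|---|---|
| $\ell$ | 7 | 13 | 7 | 31 | 19 | 3, 5 | 5 | 3, 13 | 3, 7 | 7, 13 |
| $\varphi(M+1)$ | 6 | 12 | 48 | 36 | 168 | 16 | 40 | 312 | 48 | 288 |
| $b$ | 2 | 9 | 28 | 29 | 127 | 0 | 17 | 49 | 0 | 81 |
| $v$ | 2 | 2 | 18 | 4 | 18 | 14 | 16 | 240 | 36 | 152 |

## 7. Degree 5

Here $q\equiv0,\pm1\pmod5$, and all primes dividing $Q$ are $\equiv1\pmod{10}$. We can write $V^\perp=b(F+F\gamma)$ with $\gamma\notin F$, so that $E=F(\gamma)$. By (1) and (2), a nontrivial character of $E^*/F^*$ has sum of absolute value at most $\sqrt q\cdot3\sqrt q=3q$ over the $q^2+q+1$ points of $V$. At least $(q-1)^2$ of these points consist of cyclic vectors, so at most $3q$ do not.

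**The case $q\ge44$.** Let $\Omega$ be the set of cyclic points. Character sums over $\Omega$ have absolute value at most $6q$, so Lemma 2 applies to the primes dividing $Q$ with $X=(q-1)^2/(6q)$. The list $11,31,41,61,71$ with empty core has $T<7$. Since $Q<2q^4$, Lemma 3 gives
$$\mathrm{cost}<7\max(1,q/74)\le(q-2)/6<X.$$

**The case $9\le q\le41$.** By (3), at most $(q-1)^2/\ell+3q$ points of $V$ are $\ell$-th powers. Let $r$ be the number of primes dividing $Q$, and $S$ the sum of their reciprocals. It suffices that
$$(q-1)^2(1-S)>3qr.$$
In this range $Q<11\cdot31\cdot41\cdot61$, so $r\le3$ and $S<0.15$. This settles $q\ge16$. For $q=9$ and $11$ we have $Q=11^2\cdot61$ and $Q=3221$, so $r\le2$ and the inequality holds again.

**The case $q=5$.** Here $Q=11\cdot71=|E^*/F^*|$. Let $\gamma^5=\gamma+1$, so that $\gamma$ has degree 5. Neither
$$\gamma^{11}=\gamma(\gamma+1)^2\quad\text{nor}\quad\gamma^{71}=\gamma(\gamma+2)^3/(\gamma+1)$$
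lies in $F$. So $\gamma$ is free, and hence so is $\gamma^2$. The conjugates $(\gamma+i)^2$ of $\gamma^2$ span a space of dimension 3.

**The case $q=4$.** Here $Q=11\cdot31=|E^*/F^*|$, and there are 15 cyclic points. Only 11 points of $E$ are 31st powers. The 11th powers are represented by $\mathbb F_{32}^*$, and we claim that none is 2-normal. Since $(x^5-1)/(x-1)$ is irreducible over $\mathbb F_2$, the conjugates of an element of $\mathbb F_{32}^*$ span an $\mathbb F_2$-space of dimension 1, 4 or 5. By linear disjointness, the dimension over $\mathbb F_4$ is the same. So a free cyclic point remains.

## 8. Degree 4

Now $q\equiv1\pmod4$, and $Q=AB$, where
$$A=\frac{q+1}2,\qquad B=\frac{q^2+1}2$$
are odd and coprime. Choose $\gamma$ of order $4(q-1)$. Then $\gamma^q=i\gamma$, where $i\in F$ and $i^2=-1$. So $E=F(\gamma)$, and $1+t\gamma$ is 2-normal for every $t\in F^*$.

Let $\Omega$ be the set of points of $F+F\gamma$; a line of this kind is also used in [1]. Its points are these elements $1+t\gamma$, together with $1$ and $\gamma$, which are $Q$-th powers. By (2), nontrivial character sums over $\Omega$ have absolute value at most $2\sqrt q$.

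Apply Lemma 2 to the primes dividing $Q$, with $X=\sqrt q/2$. The list $3,5,\dots,61$ with core $3,5$ has $T<184$ and $\Pi>400^6$. Since $Q<q^3$, Lemma 3 with exponent $t=6$ gives $\mathrm{cost}<184\max(1,\sqrt q/400)$. We may therefore assume $q<140000$.

**Lemma 4.** *Every class of $E^*$ modulo $A$-th powers contains exactly two points of $\Omega$.*

*Proof.* Let $K=\mathbb F_{q^2}$ and $w=\gamma^2$. Then $w^q=-w$, so $a=w^2$ is a nonsquare of $F$, and $w$ has order 2 in $K^*/F^*$. The norm to $K$ identifies $E^*/(E^*)^A$ with $K^*/\langle F^*,w\rangle$. It sends $1$ and $\gamma$ to the identity, and $1+t\gamma$ to $1-t^2w$.

The points of $K$ other than $1$ and $w$ are $1-zw$ with $z\in F^*$. Multiplication by $w$ acts on them by $z\mapsto1/(az)$, which interchanges squares and nonsquares. Thus every nonidentity class is represented by $1-t^2w$ for exactly two $t\in F^*$. ∎

Put $\rho=\varphi(A)/A$. By Lemma 4, exactly $\rho(q+1)$ points of $\Omega$ are not $\ell$-th powers for any prime $\ell\mid A$. From these we must remove the $\ell$-th powers for $\ell\mid B$. Let $r$ be the number of primes dividing $B$, let $S$ be the sum of their reciprocals, and put $y=\sqrt q-1$.

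By (3), the number of $\ell$-th powers in $\Omega$ other than $1$ and $\gamma$ is at most
$$\frac{q+1}\ell+2\sqrt q\Big(1-\frac1\ell\Big)-2=\frac{y^2}\ell+2y.\tag4$$
Since $q+1>y(y+2)$, a free point exists if
$$(\rho-S)(\sqrt q-1)\ge2(r-\rho).\tag{I}$$

If $3\mid A$, we need only remove the $\ell$-th powers that are not cubes. Their indicator is $\frac23(1-u_3)a_\ell$, and $u_3$ has sum zero over $\Omega$ by Lemma 4. So there are at most $\frac23\big((q+1)/\ell+4\sqrt q(1-1/\ell)\big)$ of them. Hence, when $3\mid A$, it also suffices that
$$(\tfrac32\rho-S)\sqrt q\ge4(r-S).\tag{II}$$

### Reducing the range

An upper bound for $q$ bounds the number of prime factors of $A$ and of $B$. It thus gives a lower bound for $\rho$ and an upper bound for $r$. The primes dividing $B$ are $\equiv1\pmod4$. So $S$ is at most the sum of the reciprocals of the first $r$ numbers among $5,13,17,29,37,41,53$, with 5 omitted if $5\nmid B$. Substituting these bounds into (I) or (II) gives a smaller upper bound for $q$.

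Each row below starts from $q<140000$. A step $(\rho_0,r_0)\to q_1$ means that the current bound gives $\rho\ge\rho_0$ and $r\le r_0$, and that this settles all $q\ge q_1$.

| case | steps |
|---|---|
| $5\nmid B$, by (I) | $(.383,6)\to6400$; $(.415,5)\to2400$; $(.415,4)\to1200$; $(.457,4)\to810$; $(.457,3)^{\rm a}\to360$; $(.533,3)^{\rm b}\to220$ |
| $5\mid B$, $3\nmid A$, by (I) | $(.676,7)\to3000$; $(.719,5)\to800$; $(.779,4)\to300$ |
| $5\mid B$, $3\mid A$, by (II) | $(.451,7)\to12400$; $(.479,6)\to5700$; $(.519,5)\to2340$; $(.519,4)^{\rm c}\to1270$; $(.519,3)^{\rm d}\to590$ |

The four marked steps use slightly more than the sizes of $A$ and $B$.

**(a)** If $r=4$, then $B=13\cdot17\cdot29\cdot37$ or $13\cdot17\cdot29\cdot41$. In neither case is $2B-1$ a square.

**(b)** If $A$ has three prime factors, then $A=105$ or $165$. But $209$ and $329$ are not prime powers.

**(c)** If $r=5$, then $q\ge1540$. Also $1105=5\cdot13\cdot17$ divides $B$, because $B<5\cdot13\cdot29\cdot37\cdot41$. So $q\equiv\pm47,\pm242,\pm268,\pm463\pmod{1105}$. The candidates are $1568,1747,1942,1968,2163,2257$, and none is $\equiv5\pmod{12}$.

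**(d)** Here $q\equiv17$ or $53\pmod{60}$. The values below 590 appear in the final lists. For the others, $r\le3$ by these factorizations of $B$:

| $q$ | $B$ | $q$ | $B$ | $q$ | $B$ |
|---|---|---|---|---|---|
| 593 | $5^2\cdot13\cdot541$ | 797 | $5\cdot63521$ | 1097 | $5\cdot13\cdot9257$ |
| 617 | $5\cdot38069$ | 857 | $5^2\cdot37\cdot397$ | 1193 | $5^3\cdot5693$ |
| 653 | $5\cdot42641$ | 953 | $5\cdot90821$ | 1217 | $5\cdot13\cdot11393$ |
| 677 | $5\cdot45833$ | 977 | $5\cdot53\cdot1801$ | | |
| 773 | $5\cdot59753$ | 1013 | $5\cdot89\cdot1153$ | | |

### The last values

There remain 35 prime powers. For the following 21 we have $\rho>\frac12$ and $\rho-S>0.4$. Then (I) holds once $0.4y\ge2r-1$, which is true for $q\ge13$ if $r=1$ and for $q\ge73$ if $r=2$.

- For $q=25,29,41,49,61,101,121,169,181$ we have $r=1$, with $B=313$, $421$, $29^2$, $1201$, $1861$, $5101$, $7321$, $14281$, $16381$.
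- For $q=81,89,97,109,113,125,137,149,193,197,257,277$ we have $r=2$, with $B=17\cdot193$, $17\cdot233$, $5\cdot941$, $13\cdot457$, $5\cdot1277$, $13\cdot601$, $5\cdot1877$, $17\cdot653$, $5^3\cdot149$, $5\cdot3881$, $5^2\cdot1321$, $5\cdot7673$.

For twelve more, substitute directly into (I):

| $q$ | $B$ | left $\ge$ | right $\le$ | $q$ | $B$ | left $\ge$ | right $\le$ |
|---|---|---|---|---|---|---|---|
| 5 | $13$ | 0.72 | 0.67 | 173 | $5\cdot41\cdot73$ | 4.9 | 4.8 |
| 9 | $41$ | 1.5 | 0.4 | 233 | $5\cdot61\cdot89$ | 5.5 | 4.8 |
| 37 | $5\cdot137$ | 3.7 | 2.2 | 293 | $5^2\cdot17\cdot101$ | 4.87 | 4.86 |
| 53 | $5\cdot281$ | 2.9 | 2.7 | 317 | $5\cdot13\cdot773$ | 6.3 | 4.7 |
| 73 | $5\cdot13\cdot41$ | 5.0 | 4.1 | 353 | $5\cdot17\cdot733$ | 7.0 | 4.7 |
| 157 | $5^2\cdot17\cdot29$ | 7.9 | 4.1 | 557 | $5^3\cdot17\cdot73$ | 8.4 | 4.8 |

Finally, let $q=13$ or $17$. Then $\rho(q+1)=12$, and $q^2+1=10\ell$ with $\ell=17$ or $29$. By (4), at most 8 of the 12 points are fifth powers.

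If $\alpha=1+t\gamma$ with $t\ne0$ were an $\ell$-th power, then $\alpha^{10}\in K$, so $\alpha^5\in K\cup K\gamma$. With $u=t^2\gamma^2$,
$$\alpha^5=(1+10u+5u^2)+(5+10u+u^2)\,t\gamma.$$
Neither bracket vanishes, because $u^2\in F$ and $10u\notin F$. So none of the 12 points is an $\ell$-th power, and at least four of them are free.

In every case we have found a free 2-normal element. By Lemma 1, the theorem follows. ∎
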